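\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\yon}{\mathbf{y}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Geom}{Geom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{crly}[thm]{Corollary}
\newtheorem{schl}[thm]{Scholium}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xmpl}[thm]{Example}
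\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{On the Morphisms and Points of Supercompactly and Compactly Generated Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Rogers' duality for supercompactly and compactly generated toposes to all geometric morphisms, and we find the exact cardinal up to which these toposes satisfy Deligne's theorem. A compactly generated topos having a site with at most $\aleph_1$ morphisms has enough points, and one of any size is covered by a countably closed forcing topos. Both statements are optimal. Without a bound on size, every Grothendieck topos has the same points as a supercompactly generated, locally finitely presentable one.
\end{abstract}

\tableofcontents

\section*{Introduction}

Rogers \cite{Rog} classified the toposes with a separating set of supercompact (resp.\ compact) objects by means of small categories which he calls effectual reductive (resp.\ effectual positive coalescent). He made this classification a duality of $2$-categories, allowing only those geometric morphisms whose inverse images preserve the objects in question, and asked for a covariant version based on comorphisms of sites. The January 2021 version of his paper, to which we refer throughout, also asserts that every compactly generated topos has enough points. That assertion is false, and the error is acknowledged in \cite{DR}. We remove the restriction on morphisms from the duality, and replace the assertion about points with an optimal true one.

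The extended duality is Theorem \ref{thm:duality}. It is covariant, it accounts for every geometric morphism, and it holds for every degree of compactness, so that it applies to every Grothendieck topos. Under it, the essential geometric morphisms are exactly the comorphisms which preserve the relevant colimits. For unrestricted comorphisms there is a set-theoretic obstacle: whether one specific morphism of atomic toposes is induced by a comorphism is independent of ZFC (Proposition \ref{prop:tukey}).

The results on points lie deeper. Define the \textbf{weight} of a topos to be the least infinite cardinal $\mu$ for which it has a site with at most $\mu$ morphisms. Theorem \ref{thm:deligne} states that \textit{every compactly generated topos of weight at most $\aleph_1$ has enough points}. It also gives a substitute for points in arbitrary weight, namely a surjection from the Boolean topos of a countably closed poset. Both conclusions hold for exponentiable toposes too. Neither can be improved by a single cardinal, even for supercompactly generated, locally finitely presentable toposes (Corollary \ref{crly:sharp}). In fact, Theorem \ref{thm:universal} embeds \textit{every} topos in one of this kind without adding any points.

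Several earlier results come close to ours. Caramello and Osmond \cite{CO} describe geometric morphisms between arbitrary sheaf toposes by distributors, and Caramello \cite{Dense} relates continuous comorphisms to essential morphisms. Section \ref{sec:duality} adds that on Rogers' sites the distributors are pointwise flat, compose without sheafification, and are representable for every essential morphism.

On points, Di Liberti and Rogers \cite{DR} prove that a locally finitely presentable topos has enough points when its finitely presentable objects are essentially countable. We use their scheme of successive improvements, which goes back to Deligne \cite{SGA4}. Makkai \cite{Mak}, who calls supercompactly generated toposes \textit{prime-generated}, gave an atomic topos without points. Its site is larger than the continuum, and Marqu\`es \cite{Mar} showed that it is locally finitely presentable.

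The boundary between $\aleph_1$ and $\aleph_2$ is familiar in model theory, where it settles the case of atomic toposes. A complete theory of size $\aleph_1$ with dense isolated types has an atomic model, by a theorem of Knight \cite{Kni}, Kueker and Shelah, and Laskowski and Shelah \cite{LS} showed that this fails at $\aleph_2$. We borrow the $\omega_1$-chain from the former and the free set argument, due in origin to Kuratowski and Sierpi\'nski, from the latter. We also recall that Barr and Makkai \cite{BM} treat $\aleph_1$-presentable prime-generated toposes. We have not been able to consult that paper, and we claim no novelty for the supercompactly generated case of Theorem \ref{thm:deligne}(i).

We work in ZFC, and every topos is a Grothendieck topos. The background required is in \cite{MLM} and \cite{Ele}.

\subsection*{Overview}

In Section \ref{ssec:effectual} we restate Rogers' classification, with one correction. We extend it to morphisms in Section \ref{ssec:pro} and examine unrestricted comorphisms in Section \ref{ssec:tukey}.

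Section \ref{ssec:core} isolates the compactness needed to construct points. The main step is the extension lemma of Section \ref{ssec:approx}, from which we deduce the Deligne-type theorem in Section \ref{ssec:deligne}.

In Sections \ref{ssec:markers} to \ref{ssec:count} we build supercompactly generated toposes with prescribed points, and in Section \ref{ssec:xmpl} we use them to show that our bounds are sharp.

\section{Duality for All Geometric Morphisms}
\label{sec:duality}

We write $\yon$ for the Yoneda embedding of a site and $\ell$ for its composite with sheafification. The arrows of the category $\Geom(\Fcal,\Ecal)$ of geometric morphisms are the natural transformations between inverse images.

\subsection{Effectual Categories}
\label{ssec:effectual}

Let $\kappa$ be either $1$ or an infinite regular cardinal. A \textbf{$\kappa$-family} is a family with exactly one member if $\kappa=1$, and with fewer than $\kappa$ members otherwise. An object of a topos is \textbf{$\kappa$-compact} if every jointly epic family into it contains a jointly epic $\kappa$-family. For $\kappa=1$ (resp.\ $\kappa=\omega$) these are the \textbf{supercompact} (resp.\ \textbf{compact}) objects. A topos is \textbf{$\kappa$-compactly generated} if such objects are separating. Every topos has this property for large enough $\kappa$.

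\begin{lemma}
\label{lem:factor}
Let $\Ecal$ be $\kappa$-compactly generated.
\begin{enumerate}[(i)]
\item The $\kappa$-compact objects form an essentially small category, which contains every object covered by a $\kappa$-family of them.
\item If $f:\Fcal\to\Ecal$ is a geometric morphism and $X\in\Fcal$ is $\kappa$-compact, then every $X\to f^*A$ factors through $f^*Y$ for some $\kappa$-compact subobject $Y$ of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
A $\kappa$-compact object is a quotient of the coproduct of a $\kappa$-family from a fixed separating set. For the rest of (i), pull a given cover back along each member of the $\kappa$-family and collect the resulting $\kappa$-subfamilies. For (ii), $A$ is the union of its $\kappa$-compact subobjects $Y_i$. The preimages of the $f^*Y_i$ cover $X$, so a $\kappa$-family of them does. Take $Y$ to be the union of the corresponding $Y_i$.
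\end{proof}

A \textbf{$\kappa$-funnel} is a diagram whose small indexing category has a $\kappa$-family of objects such that every object maps to one of them. A family with codomain $X$ is \textbf{strictly epic} if $X$ is the colimit of the sieve which it generates. The sieve generated by a $\kappa$-family is a $\kappa$-funnel. Conversely, the legs of the colimit of a $\kappa$-funnel at its distinguished objects form a strictly epic $\kappa$-family.

\begin{dfn}
A small category is \textbf{$\kappa$-effectual} if it satisfies the following conditions.
\begin{enumerate}[(E1)]
\item It has colimits of $\kappa$-funnels.
\item The pullback of a sieve containing a strictly epic $\kappa$-family again contains one.
\item Let $\gamma$ be the colimit cocone of a $\kappa$-funnel $N$, and let $g:X\to N(d)$ and $g':X\to N(d')$ satisfy $\gamma_dg=\gamma_{d'}g'$. Then there is a strictly epic $\kappa$-family $(t_i:X_i\to X)$ such that $gt_i$ and $g't_i$ lie in the same component of $(X_i\downarrow N)$ for each $i$.
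\end{enumerate}
We write $J_\kappa$ for the topology generated by the strictly epic $\kappa$-families.
\end{dfn}

\begin{rmk}
The $1$-effectual categories are the effectual reductive categories of \cite[\S2.4]{Rog}. In the compact case, the definition given there demands a single strict epimorphism in (E3). This excludes finite sets, which are the compact objects of $\Set$. Indeed, let $N$ be $1\rightrightarrows2$, and let $g,g'$ be the two permutations of $2$. For any surjection $t$, the maps $gt$ and $g't$ are distinct and non-constant, so lie in different components. Because of this correction, we include Rogers' argument for the next result.
\end{rmk}

\begin{prop}
\label{prop:objects}
Taking $\kappa$-compact objects and taking $J_\kappa$-sheaves are, up to equivalence, mutually inverse constructions between $\kappa$-compactly generated toposes and $\kappa$-effectual categories.
\end{prop}
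\begin{proof}
Let $\Ccal$ consist of the $\kappa$-compact objects of such a topos $\Ecal$. It is closed under colimits of $\kappa$-funnels by Lemma \ref{lem:factor}, so (E1) holds and strictly epic $\kappa$-families are jointly epic in $\Ecal$. By the Comparison Lemma, $\Ecal\simeq\Sh(\Ccal,J)$ for the subcanonical topology $J$ of jointly epic sieves. Thus the $J$-covers are exactly the sieves containing a strictly epic $\kappa$-family, which gives (E2) and $J=J_\kappa$. Condition (E3) says that $\colim\yon N\to\yon(\colim N)$ is locally injective, and this holds because $\ell$ preserves the colimit.

Conversely, let $\Ccal$ be $\kappa$-effectual. By (E2), the strictly epic $\kappa$-families form a coverage, and representables are sheaves for it. Hence $J_\kappa$ is subcanonical, and composites of these families are again strictly epic. So every covering sieve contains a strictly epic $\kappa$-family, and the representables are $\kappa$-compact. For a $\kappa$-funnel $N$, the map $\colim\yon N\to\yon(\colim N)$ is locally surjective, and is locally injective by (E3). Thus $\ell$ preserves colimits of $\kappa$-funnels. Finally, a $\kappa$-compact sheaf has a dense subpresheaf generated by a $\kappa$-family of elements. It is therefore the colimit of a $\kappa$-funnel of representables, and so is representable.
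\end{proof}

\subsection{Pro-comorphisms}
\label{ssec:pro}

A functor $L:\Ccal\to\Dcal$ between sites is a \textbf{comorphism} if, for each covering sieve $S$ on $LX$, the morphisms into $X$ which $L$ sends into $S$ form a cover. It induces a geometric morphism whose inverse image sends $A$ to the sheafification of $A\circ L$. We shall allow $L$ to take its values in pro-objects, which we regard as flat functors $\Dcal\to\Set$.

\begin{dfn}
A \textbf{pro-comorphism} from $\Ccal$ to $\Dcal$, both $\kappa$-effectual, is a functor $H:\Ccal\op\times\Dcal\to\Set$ such that:
\begin{enumerate}[(P1)]
\item each $H(X,-)$ has a cofiltered category of elements;
\item each $H(-,Y)$ sends colimits of $\kappa$-funnels to limits;
\item given $x\in H(X,Y)$ and a strictly epic $\kappa$-family $(Y_j\to Y)$, there is a strictly epic $\kappa$-family $(X_i\to X)$ such that each $x|_{X_i}$ lies in the image of some $H(X_i,Y_j)$.
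\end{enumerate}
\end{dfn}

\begin{thm}
\label{thm:duality}
Let $\Fcal,\Ecal$ be $\kappa$-compactly generated toposes, with categories of $\kappa$-compact objects $\Ccal,\Dcal$. Sending $f$ to $H_f(X,Y)=\Fcal(X,f^*Y)$ is an equivalence from $\Geom(\Fcal,\Ecal)$ to the category of pro-comorphisms from $\Ccal$ to $\Dcal$. It sends identities to hom functors and composites to composites of profunctors.

Consequently, the $2$-category of $\kappa$-compactly generated toposes and all geometric morphisms is biequivalent to the bicategory of $\kappa$-effectual categories and pro-comorphisms.

Moreover, $f$ is essential if and only if $H_f\cong\Dcal(L-,-)$ for a functor $L:\Ccal\to\Dcal$. The functors $L$ which occur are exactly the comorphisms preserving colimits of $\kappa$-funnels.
\end{thm}
\begin{proof}
Take a finite diagram in the category of elements of $H_f(X,-)$, and let $A$ be the limit in $\Ecal$ of its underlying diagram. The elements define a morphism $X\to f^*A$, and factoring it by Lemma \ref{lem:factor}(ii) produces a cone. This proves (P1). Condition (P2) holds because $\Ccal\to\Fcal$ preserves colimits of $\kappa$-funnels. Condition (P3) holds because $f^*$ preserves covers and $X$ is $\kappa$-compact.

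Conversely, let $H$ be a pro-comorphism. Each $H(-,Y)$ is a sheaf by (P2). The functor $Y\mapsto H(-,Y)$ is flat as a functor into $\PSh(\Ccal)$ by (P1), hence also as a functor into $\Fcal$. It preserves covers by (P3). Diaconescu's theorem now gives the equivalence of categories.

Next we claim that, for $X\in\Ccal$ and any $A\in\Ecal$, composition gives a bijection
\begin{equation}
\label{eq:coend}
\colim_{(Y,x)}\Ecal(Y,A)\longrightarrow\Fcal(X,f^*A),
\end{equation}
where the filtered colimit is taken over the elements $x\in H_f(X,Y)$. It is surjective by Lemma \ref{lem:factor}(ii). If $a,a':Y\to A$ satisfy $f^*(a)x=f^*(a')x$, the same lemma applied to their equalizer shows that they agree at a later stage. This proves the claim. Taking $A=g^*Z$ identifies the composite profunctor with $H_{gf}$. Since the identification is given by composition of morphisms, it is associative and unital. Proposition \ref{prop:objects} completes the proof of the biequivalence.

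If $H_f\cong\Dcal(L-,-)$, then \eqref{eq:coend} reads $\Ecal(LX,A)\cong\Fcal(X,f^*A)$. Hence $f^*$ preserves limits, and $f$ is essential. Conversely, suppose $f_!\dashv f^*$. The unit $X\to f^*f_!X$ factors through $f^*Y$ for a $\kappa$-compact subobject $Y$ of $f_!X$. By transposition the identity of $f_!X$ factors through $Y$, so $f_!$ restricts to the required functor $L$. Finally, $\Dcal(L-,-)$ always satisfies (P1), while (P2) and (P3) say that $L$ preserves colimits of $\kappa$-funnels and is a comorphism.
\end{proof}

The duality of \cite[\S2.6]{Rog} is the part of this biequivalence in which $H_f$ is representable in the other variable, that is, $H_f\cong\Ccal(-,R-)$ for some $R:\Dcal\to\Ccal$.

\subsection{Unrestricted Comorphisms}
\label{ssec:tukey}

For a directed poset $P$, let $G_P$ be the $\mathbb{F}_2$-vector space with basis $P$, and let $U_p$ be the span of $\{p'\mid p'\not\leq p\}$. Then $U_{p'}\subseteq U_p$ if and only if $p'\geq p$. Give $G_P$ the group topology in which the $U_p$ are the basic neighbourhoods of $0$, and let $\mathcal{B}_P$ be the atomic topos of continuous $G_P$-sets.

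The supercompact objects of $\mathcal{B}_P$ are the $G_P/U$ with $U$ an open subgroup, and all their inhabited sieves cover. There is a morphism $G_P/U'\to G_P/U$ exactly when $U'\subseteq U$. Given a second directed poset $Q$, with corresponding subgroups $V_q$, let $f:\mathcal{B}_P\to\mathcal{B}_Q$ be the morphism whose inverse image gives the underlying set the trivial action.

A map $\phi:P\to Q$ is \textbf{convergent} if for each $q$ there is a $p_0$ such that $\phi(p)\geq q$ for all $p\geq p_0$.

\begin{prop}
\label{prop:tukey}
The morphism $f$ is induced by a comorphism between the sites of supercompact objects if and only if there is a convergent map $P\to Q$. For $P=\omega^\omega$, ordered pointwise, and $Q=\omega_1$, this statement is independent of ZFC.
\end{prop}
\begin{proof}
Given any comorphism $L$, write $L(G_P/U)\cong G_Q/\theta(U)$. Then $\theta$ is monotone. Lifting the covers of $L(1)$ shows that each $V_q$ contains some $\theta(U)$. Any $\phi$ with $V_{\phi(p)}\subseteq\theta(U_p)$ for all $p$ is therefore convergent.

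Conversely, given a convergent $\phi$, let $\theta(U)$ be the sum of the $V_{\phi(p)}$ with $U_p\subseteq U$. Again $\theta$ is monotone and each $V_q$ contains some $\theta(U)$. Put $L(G_P/U)=G_Q/\theta(U)$, and send each morphism to the canonical projection. Every inhabited sieve on $G_Q/\theta(U)$ contains the projection from some $G_Q/V_q$, so $L$ is a comorphism. For a $G_Q$-set $A$, the presheaf $A\circ L$ is $G_P/U\mapsto A^{\theta(U)}$. This is a dense subpresheaf of the constant presheaf on $A$, so $L$ induces $f$.

By Tukey duality, a convergent map $\omega^\omega\to\omega_1$ exists exactly when some $\omega_1$-sequence in $\omega^\omega$ has no uncountable bounded subsequence. This is equivalent to $\mathfrak{b}=\aleph_1$, where $\mathfrak{b}$ is the bounding number. Indeed, a sequence which is increasing and unbounded for eventual domination has this property. On the other hand, an eventually dominated $\omega_1$-sequence has an uncountable bounded subsequence, by the pigeonhole principle. Finally, $\mathfrak{b}=\aleph_1$ holds under CH and fails under $\mathrm{MA}+\neg\mathrm{CH}$.
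\end{proof}

\section{Points of Compactly Generated Toposes}
\label{sec:points}

\subsection{Core-Compact Toposes and Sites}
\label{ssec:core}

\begin{dfn}
A topos is \textbf{core-compact} if all of its subobject lattices are continuous, meaning that each subobject is the union of the subobjects way below it.
\end{dfn}

\begin{lemma}
Compactly generated toposes, locally finitely presentable toposes and exponentiable toposes are core-compact.
\end{lemma}
\begin{proof}
A compact subobject is way below itself, and finitely presentable objects are compact. This deals with the first two classes.

Johnstone and Joyal \cite{JJ} proved that $\Ecal$ is exponentiable if and only if $\colim:\mathrm{Ind}(\Ecal)\to\Ecal$ has a left adjoint. In that case each object $V$ is a filtered colimit of objects $V_\alpha$ such that each $V_\alpha\to V$ factors through a stage of any filtered diagram with colimit $V$. If $V$ is a subobject contained in a directed union $\bigcup_iU_i$, apply this to the diagram of the $V\cap U_i$. It follows that the image of each $V_\alpha$ is way below $V$.
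\end{proof}

\begin{dfn}
A morphism $k:X'\to X$ of a site is \textbf{compact} if $k^*S$ contains a finite covering family for every covering sieve $S$ on $X$. The site is \textbf{core-compact} if each object is covered by the compact morphisms into it.
\end{dfn}

If $k$ is compact, then so is any composite $gk$. The finitely generated sites of \cite[\S2.1]{Rog}, in which every covering sieve contains a finite covering family, are core-compact because their identities are compact.

\begin{lemma}
\label{lem:site}
A core-compact topos of weight $\mu$ has a core-compact site with at most $\mu$ morphisms.
\end{lemma}
\begin{proof}
A category with at most $\mu$ morphisms embeds fully in its free finite limit completion, which obeys the same bound. This embedding induces an inclusion of presheaf toposes. We may therefore take a site $(\Ccal,J)$ of that size with finite limits.

By continuity, each object $X$ is covered by those $k:X'\to X$ for which the image of $\ell k$ is way below $\ell X$. Given such a $k$ and a covering sieve $S$ on $X$, the image of $\ell k$ is contained in the union of the images of finitely many members of $S$. Their pullbacks along $k$ form a finite covering family in $k^*S$, so $k$ is compact.
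\end{proof}

\subsection{Countable Approximations}
\label{ssec:approx}

Fix a core-compact site $(\Ccal,J)$, an object $X$ and a proper subobject of $\ell X$. We regard the latter as a closed sieve $U$ on $X$ with $\id_X\notin U$. Closedness has the following consequence:
\begin{equation}
\label{eq:closed}
\text{if $g\notin U$, then every covering family on $\dom g$ has a member $w$ with $gw\notin U$.}
\end{equation}

\begin{dfn}
An \textbf{approximation} for $(X,U)$ is a functor $P:I\op\to\Ccal$, where $I$ is a countable directed poset with least element $0$ and $P(0)=X$, such that:
\begin{enumerate}[({A}1)]
\item no transition morphism $P(i)\to P(0)$ belongs to $U$;
\item for each $i$ there is a $j\geq i$ such that $P(j)\to P(i)$ is compact.
\end{enumerate}
An \textbf{extension} of $P$ is an approximation on a poset containing $I$ as a full subposet, with the same least element, which restricts to $P$.
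\end{dfn}

Approximations exist, since applying \eqref{eq:closed} repeatedly to covers by compact morphisms produces one indexed by $\omega$. The union of a countable chain of extensions is again an approximation.

The next lemma performs the step for which Deligne uses pullbacks. It is here that countability matters.

\begin{lemma}
\label{lem:extend}
Let $P$ be an approximation, $i$ one of its indices and $S$ a covering sieve on $P(i)$. Then there is an extension $Q$ of $P$ with an index $j\geq i$ such that $Q(j)\to Q(i)$ belongs to $S$.
\end{lemma}
\begin{proof}
Since $I$ is countable and directed, (A2) provides a cofinal sequence $i=i_0\leq i_1\leq\cdots$ such that, writing $X_n=P(i_n)$, each transition $u_n:X_{n+1}\to X_n$ is compact.

We construct a finite covering family $W_n$ on $X_n$ for each $n\geq1$. Choose $W_1$ inside $u_0^*S$. Given $W_n$, the composites $wk$ with $w\in W_n$ and $k$ compact generate a covering sieve on $X_n$. Choose $W_{n+1}$ inside the pullback of this sieve along $u_n$. For each $w'\in W_{n+1}$, fix a factorisation
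\[u_nw'=wkg,\qquad w\in W_n,\quad k\text{ compact},\]
and call $w$ the \textit{parent} of $w'$.

Say that a morphism into $X_n$ is \textit{good} if its composite with $X_n\to X$ is not in $U$. Each $W_n$ has a good member by (A1) and \eqref{eq:closed}. The parent of a good member is good, because $U$ is a sieve. By K\"onig's lemma, there are good $w_n\in W_n$ such that $w_n$ is the parent of $w_{n+1}$ for all $n\geq1$. Write the chosen factorisations as $u_nw_{n+1}=w_nk_ng_n$, and put
\[Z_n=\dom k_n,\qquad z_n=w_nk_n:Z_n\to X_n,\qquad t_n=g_nk_{n+1}:Z_{n+1}\to Z_n.\]
Then $z_nt_n=u_nz_{n+1}$, and $t_n$ is compact because $k_{n+1}$ is. Also $z_n$ is good, since $z_ng_n=u_nw_{n+1}$ is good.

Adjoin to $I$ a chain of new elements $1'<2'<\cdots$, declaring an old element $m$ to lie below $n'$ exactly when $m\leq i_n$. The result is directed, since the $i_n$ are cofinal. Extend $P$ by $Q(n')=Z_n$, with transitions generated by the $z_n$ and $t_n$. We have checked (A1) and (A2) at the new indices. Finally, $Q(1')\to Q(i)$ is $u_0w_1k_1$, which belongs to $S$.
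\end{proof}

\subsection{The Optimal Extension of Deligne's Theorem}
\label{ssec:deligne}

Call a poset \textbf{$\nu$-closed} if every inhabited, descending, well-ordered chain of cardinality at most $\nu$ has a lower bound. Thus $\aleph_0$-closed means countably closed.

\begin{thm}
\label{thm:deligne}
Let $\Ecal$ be a core-compact topos, such as a compactly generated or an exponentiable topos.
\begin{enumerate}[(i)]
\item If $\Ecal$ has weight at most $\aleph_1$, then it has enough points.
\item Whatever its weight, $\Ecal$ admits a surjection $\Sh(\Pbb,\neg\neg)\to\Ecal$ with $\Pbb$ an $\aleph_0$-closed poset.
\end{enumerate}
\end{thm}
\begin{proof}
Take a site $(\Ccal,J)$ as in Lemma \ref{lem:site}. Any proper subobject in $\Ecal$ pulls back to a proper subobject of some $\ell X$. Hence a family of inverse image functors is jointly conservative provided that, for each pair $(X,U)$ as above, one of them fails to invert $U\hookrightarrow\ell X$.

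For a directed poset $I$ and any $P:I\op\to\Ccal$, the formula $\widehat P(A)=\colim_iA(P(i))$ defines the inverse image of a point of $\PSh(\Ccal)$. If $P$ satisfies (A1), then the element of $\widehat P(\yon X)$ represented by $\id_X$ is not in $\widehat P(U)$.

(i) Fix $(X,U)$. We build a chain of extensions $(P_\alpha)_{\alpha<\omega_1}$, taking unions at limit stages. A \textit{task} is a pair $(i,W)$ consisting of an index $i$ and a finite covering family $W$ on the object at that index. Each $P_\beta$ has at most $\aleph_1$ tasks, which we enumerate by $\omega_1$ when $P_\beta$ is built.

Fix a map $\omega_1\to\omega_1\times\omega_1$ which takes each value $(\beta,\gamma)$ at some $\alpha\geq\beta$. At such a stage $\alpha$, obtain $P_{\alpha+1}$ by applying Lemma \ref{lem:extend} to the sieve generated by the $\gamma$-th task of $P_\beta$. At any other stage do nothing. The union $P$ of the chain is a directed diagram satisfying (A1) and (A2).

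Let $S$ be a covering sieve on an object $Y$, and let $x:P(i)\to Y$ represent an element of $\widehat P(\yon Y)$. By (A2), there is a $j\geq i$ such that the pullback of $S$ to $P(j)$ contains a finite covering family $W$. The task $(j,W)$ was performed, so some transition $P(m)\to P(j)$ factors through a member of $W$. Thus $x$ represents an element of $\widehat P(S)$. So $\widehat P$ inverts every covering sieve and defines a point of $\Ecal$, which does not invert $U\hookrightarrow\ell X$.

(ii) Let $\Pbb$ be the set of triples $(X,U,P)$ in which $P$ is an approximation for $(X,U)$ whose indices lie in a fixed set of size $\aleph_1$. Put $(X,U,Q)\leq(X,U,P)$ when $Q$ extends $P$. Taking unions shows that $\Pbb$ is $\aleph_0$-closed. The functor
\[\Phi:\PSh(\Ccal)\to\PSh(\Pbb),\qquad\Phi(A)(X,U,P)=\widehat P(A),\]
preserves finite limits and all colimits.

Let $S$ be a covering sieve on $Y$. Given $x:P(i)\to Y$, Lemma \ref{lem:extend} applied to $x^*S$ gives an extension $Q$ for which $x$ represents an element of $\widehat Q(S)$. Hence $\Phi(S)$ is $\neg\neg$-dense in $\Phi(\yon Y)$, and $\Phi$ induces a geometric morphism $\Sh(\Pbb,\neg\neg)\to\Ecal$.

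On the other hand, given $(X,U)$, choose an approximation $P$ for it. No restriction of $\id_X\in\Phi(\yon X)(X,U,P)$ lies in $\Phi(U)$. So $\Phi(U)$ is not dense in $\Phi(\yon X)$, and the geometric morphism is a surjection.
\end{proof}

The proof of (i) uses the size of the site only to count tasks, so it also gives the following.

\begin{schl}
Let $(\Ccal,J)$ be a finitely generated site of any size. Suppose that each object has a set of at most $\aleph_1$ finite covering families such that every covering sieve on it contains one of them. Then $\Sh(\Ccal,J)$ has enough points.
\end{schl}

\begin{xmpl}
Some compactness is needed in both parts of the theorem. Sheaves on the locale of surjections $\omega\to\omega_1$ form a non-degenerate topos of weight $\aleph_1$ without points. It receives no morphism from $\Sh(\Pbb,\neg\neg)$ with $\Pbb$ inhabited and $\aleph_0$-closed, since a single element of $\Pbb$ would decide every value of the surjection.
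\end{xmpl}

\section{Supercompactly Generated Toposes with Prescribed Points}
\label{sec:universal}

This section is devoted to the following theorem and its consequences.

\begin{thm}
\label{thm:universal}
Let $\Ecal$ be any topos and $\lambda$ an infinite cardinal. There is an inclusion $\Ecal\to\Fcal$, where $\Fcal$ has a separating set of objects which are both supercompact and finitely presentable, such that
\[\Geom(\Gcal,\Ecal)\to\Geom(\Gcal,\Fcal)\]
is an equivalence whenever the topos $\Gcal$:
\begin{enumerate}[(a)]
\item has enough points, or
\item has weight at most $\lambda$, or
\item is atomic, or
\item is $\Sh(\Pbb,\neg\neg)$ for a $\lambda^+$-closed poset $\Pbb$.
\end{enumerate}
If $\Ecal$ has a site with at most $\mu$ morphisms whose topology is generated by at most $\mu$ sieves, then $\Fcal$ can be chosen of weight at most $\mu+\lambda^{++}$.
\end{thm}

The idea is to start from the presheaf topos on a site for $\Ecal$. Wherever a model fails to respect a cover, we require it to carry an extra structure which is too large to exist. Where it respects the cover, that structure collapses, as in an Artin gluing.

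\subsection{The Site of Markers}
\label{ssec:markers}

Write $\Ecal=\Sh(\Ccal,J)$, with $J$ generated by sieves $S_j$ on objects $c_j$. Consider the presheaves
\[B_0=\coprod_jS_j\ \subseteq\ B=\coprod_j\yon(c_j).\]
A geometric morphism into $\PSh(\Ccal)$ factors through $\Ecal$ exactly when its inverse image inverts $B_0\hookrightarrow B$. We call the elements of $B(c)\setminus B_0(c)$ \textbf{defects}, and the elements of $\Lambda=\lambda^{++}$ \textbf{colours}.

\begin{dfn}
An object of the category $\Acal$ is a pair $(c,V)$, where $c\in\Ccal$ and $V$ is a finite set (of natural numbers, say) whose members are called \textbf{markers}. Each marker $v$ carries a defect $b_v\in B(c)$, a colour $r_v$, and a finite partial injection $\sigma_v$ from $\Lambda$ to $\lambda$. We require:
\begin{equation}
\label{eq:link}
\text{if $b_v=b_w$ and $r_v\neq r_w$, then $r_w\in\dom\sigma_v$ or $r_v\in\dom\sigma_w$.}
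\end{equation}
For $h:c'\to c$, let $V_h$ be the set of $v\in V$ for which $b_vh$ is a defect. A morphism $(c',V')\to(c,V)$ is a pair $(h,\varphi)$, with $h:c'\to c$ and $\varphi:V_h\to V'$, such that
\[b_{\varphi v}=b_vh,\qquad r_{\varphi v}=r_v,\qquad\sigma_{\varphi v}\supseteq\sigma_v.\]
The composite $(h,\varphi)\circ(h',\varphi')$ is $(hh',\varphi'\varphi)$. This is well defined because $V_{hh'}\subseteq V_h$ and $\varphi(V_{hh'})\subseteq V'_{h'}$.
\end{dfn}

Let $\mathcal{T}$ be the class of morphisms $(c,V')\to(c,V)$ given by $\id_c$ and an inclusion $V\subseteq V'$ which leaves the data on $V$ unchanged. Let $\Fcal$ be the topos of sheaves for the topology generated by $\mathcal{T}$. Counting the morphisms of $\Acal$ gives the bound on weight in Theorem \ref{thm:universal}.

\begin{lemma}
\label{lem:lfp}
The representable sheaves of $\Fcal$ are supercompact and finitely presentable.
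\end{lemma}
\begin{proof}
The class $\mathcal{T}$ is closed under composition, and consists of the composites of one-marker morphisms $t:(c,V+v)\to(c,V)$. Take such a $t$ and any $(h,\varphi):(c',V')\to(c,V)$. If $b_vh$ is not a defect, then $(h,\varphi)$ factors through $t$.

Otherwise, add to $V'$ a marker $v'$ with defect $b_vh$ and colour $r_v$. For $\sigma_{v'}$ choose a finite injective extension of $\sigma_v$ whose domain contains every colour occurring in $V'$. Then \eqref{eq:link} holds, and the composite $(c',V'+v')\to(c,V)$ factors through $t$.

Thus the one-marker morphisms and the identities form a coverage, and the covering sieves are those which contain a member of $\mathcal{T}$. It follows that the representable sheaves are supercompact.

Now let $v^*$ be a second marker with the same data as $v$. Since $v$ and $v^*$ have the same colour, $(c,V+v+v^*)$ satisfies \eqref{eq:link}. It is the kernel pair of $t$: two morphisms into $(c,V+v)$ which $t$ coequalizes differ at most in where they send $v$. The sheaves for a coverage are those for the topology it generates \cite[C2.1.9]{Ele}. So a presheaf $A$ is a sheaf exactly when all the diagrams
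\[A(c,V)\to A(c,V+v)\rightrightarrows A(c,V+v+v^*)\]
are equalizers. Filtered colimits of sheaves are therefore computed pointwise, which makes the representable sheaves finitely presentable.
\end{proof}

\subsection{The Inclusion}

The projection $\pi:\Acal\to\Ccal$ has a full and faithful right adjoint $\iota:c\mapsto(c,\emptyset)$. Write $\pi^*$ and $\iota^*$ for the restriction functors on presheaves, so that $\pi^*\dashv\iota^*$. The presheaf $\iota^*\yon(c,V)$ is the sieve
\[R_V=\{h:c'\to c\mid V_h=\emptyset\}.\]
This sieve is $J$-covering, being a finite intersection of pullbacks of the $S_j$.

For a $J$-sheaf $A$, the right Kan extension $\iota_*A$ therefore has value $\Hom(R_V,A)\cong A(c)$ at $(c,V)$. So $\iota_*A\cong\pi^*A$, which is a sheaf on $\Acal$ because $\pi$ sends $\mathcal{T}$ to identities. Hence the composite inclusion $\Ecal\to\PSh(\Ccal)\to\PSh(\Acal)$ determined by $\iota$ factors through $\Fcal$. This is the inclusion of Theorem \ref{thm:universal}.

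Given a geometric morphism $\Gcal\to\Fcal$, we write $u:\PSh(\Acal)\to\Gcal$ for sheafification followed by its inverse image.

\begin{lemma}
\label{lem:through}
If $u\pi^*$ inverts $B_0\hookrightarrow B$, then $\Gcal\to\Fcal$ factors through $\Ecal$.
\end{lemma}
\begin{proof}
The hypothesis says that the inverse image functor $u\pi^*$ factors through $J$-sheafification. In particular, it inverts each $R_V\hookrightarrow\yon(c)$.

The counit $\pi^*\iota^*\to\id$ at $\yon(c,V)$ is the inclusion of those morphisms $(h,\varphi)$ with $h\in R_V$. It is thus a pullback of $\pi^*R_V\hookrightarrow\pi^*\yon(c)$, and is inverted by $u$. All the functors involved preserve colimits, so $u\cong(u\pi^*)\iota^*$. Hence $u$ factors through $\iota^*$ followed by $J$-sheafification, which is the inverse image of $\Ecal\to\PSh(\Acal)$.
\end{proof}

\subsection{Counting Colours}
\label{ssec:count}

\begin{lemma}
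\label{lem:count}
If $\Gcal$ satisfies one of (a)--(d), then $u\pi^*$ inverts $B_0\hookrightarrow B$ for every geometric morphism $\Gcal\to\Fcal$.
\end{lemma}
\begin{proof}
Case (a) reduces to $\Gcal=\Set$, which falls under (b). In the other cases, suppose that the conclusion fails. Then some morphism $b$ from a representable sheaf $e$ of $\Gcal$ to $u\pi^*B$ does not factor through $u\pi^*B_0$. Here we use a site of size at most $\lambda$ in case (b), and $\Pbb$ in case (d).

Replace $\Gcal$ by the closed subtopos of $\Gcal/e$ complementary to $b^{-1}(u\pi^*B_0)$. This preserves each of the hypotheses. In case (b), the new topos is a subtopos of presheaves on a slice of the site. In case (c), it is a slice of an atomic topos. In case (d), it is the Boolean topos of a down-set of $\Pbb$. So we may assume that $\Gcal$ is non-degenerate and that $b:1\to u\pi^*B$ is disjoint from $u\pi^*B_0$.

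For each colour $r$, define a presheaf on $\Acal$ by
\[M_r(c,V)=B_0(c)\sqcup\{v\in V\mid r_v=r\}.\]
Restriction along $(h,\varphi)$ acts on $B_0$ through $h$. It sends a marker $v$ to $\varphi v$ if $v\in V_h$, and to $b_vh\in B_0(c')$ otherwise. The inclusion of $B_0$ and the assignment $v\mapsto b_v$ define a morphism $M_r\to\pi^*B$. This morphism is locally surjective, since we can always add a marker with a given defect and colour, as in Lemma \ref{lem:lfp}. For $s\in\Lambda$ and $n<\lambda$, let $M_r^{s,n}$ be the subpresheaf consisting of $B_0$ and the markers with $\sigma_v(s)=n$.

Applying $u$ and pulling back along $b$, we obtain objects $Z_r$ of $\Gcal$ and subobjects $Z_r^{s,n}\subseteq Z_r$ with three properties:
\begin{enumerate}[(1)]
\item $Z_r\to1$ is epic, by local surjectivity;
\item $Z_r^{s,n}\cap Z_r^{s',n}=0$ for $s\neq s'$, since each $\sigma_v$ is injective;
\item for $r\neq s$, the subobjects $Z_r^{s,n}\times Z_s$ and $Z_r\times Z_s^{r,n}$, with $n<\lambda$, cover $Z_r\times Z_s$, by \eqref{eq:link}.
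\end{enumerate}

For $z:e\to Z_r$, let $D(z)$ be the set of colours $s$ such that $z^{-1}(Z_r^{s,n})\neq0$ for some $n$. Precomposition can only shrink $D(z)$. Property (3) gives:
\begin{equation}
\label{eq:free}
\text{if $e\neq0$, $z:e\to Z_r$, $z':e\to Z_s$ and $r\neq s$, then $s\in D(z)$ or $r\in D(z')$.}
\end{equation}
Call $z$ \textit{small} if $|D(z)|\leq\lambda$. By (2), $z$ is small whenever every disjoint family of non-zero subobjects of $e$ has at most $\lambda$ members.

In cases (b) and (c), we find a set $\Lambda'$ of $\lambda^{++}$ colours and small morphisms $z_r:e_r\to Z_r$ for $r\in\Lambda'$, such that all the products $e_r\times e_s$ are non-zero.

In case (b), use (1) to choose each $z_r$ with non-zero representable domain. It is small, because each non-zero subobject of a representable contains the non-zero image of a morphism of the site. There are at most $\lambda$ representables, so $\lambda^{++}$ of the $z_r$ have the same domain. In case (c), fix an atom $a\subseteq1$ and use (1) to choose atoms $e_r\subseteq Z_r\times a$. The projections $z_r$ are small, and $e_r\times e_s\neq0$ because both factors map onto $a$.

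Now choose $\Gamma\subseteq\Lambda'$ of cardinality $\lambda^+$. The set $\Gamma\cup\bigcup_{r\in\Gamma}D(z_r)$ has cardinality $\lambda^+$, so some $s\in\Lambda'$ lies outside it. Since $z_s$ is small, some $r\in\Gamma$ lies outside $D(z_s)$. Restricting $z_r$ and $z_s$ to $e_r\times e_s$ contradicts \eqref{eq:free}.

In case (d), we first show that for every $p\in\Pbb$ and every colour $r$ there is a small morphism $\ell q\to Z_r$ with $q\leq p$. By (1), there is some $z:\ell q\to Z_r$ with $q\leq p$. For each $n<\lambda$ in turn, if $z^{-1}(Z_r^{s,n})\neq0$ for some $s$, decrease $q$ so that the restriction of $z$ factors through $Z_r^{s,n}$. Take lower bounds at limit stages and at the end. By (2), each $n$ contributes at most one colour to the final $D(z)$, so the final $z$ is small.

Doing this successively for all $r<\lambda^+$, and again taking lower bounds, we obtain a single $p$ and small morphisms $z_r:\ell p\to Z_r$ for all $r<\lambda^+$. Choose a colour $s\geq\lambda^+$ outside all the $D(z_r)$, a small $z_s:\ell q\to Z_s$ with $q\leq p$, and then $r<\lambda^+$ outside $D(z_s)$. As $\ell q\neq0$, this contradicts \eqref{eq:free}.
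\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
The topos $\Fcal$ has the required separating set by Lemma \ref{lem:lfp}. Composition with the inclusion $\Ecal\to\Fcal$ is full and faithful, as it is for any inclusion. It is essentially surjective by Lemmas \ref{lem:through} and \ref{lem:count}.
\end{proof}

\subsection{Consequences and Counterexamples}
\label{ssec:xmpl}

Taking $\Gcal=\Set$ gives the following.

\begin{crly}
The categories of points of supercompactly generated, locally finitely presentable toposes are exactly the categories of points of arbitrary toposes. Every topos with enough points is the subtopos generated by the points of one of this kind.
\end{crly}

By (b), the same holds with $\Set$ replaced by any given set of toposes. At the other extreme, we may prescribe no points at all.

\begin{crly}
\label{crly:sharp}
There is a two-valued, supercompactly generated, locally finitely presentable topos of weight $\aleph_2$ which has no points. It receives no geometric morphism from a non-degenerate atomic topos, nor from $\Sh(\Pbb,\neg\neg)$ with $\Pbb$ inhabited and $\aleph_1$-closed. Thus both cardinals in Theorem \ref{thm:deligne} are optimal.
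\end{crly}
\begin{proof}
Apply the construction with $\lambda=\aleph_0$ to the degenerate topos $\Ecal$, presented by the terminal category with the empty sieve covering. There is exactly one defect. An object of $\Acal$ is then a finite set of markers, each carrying a colour in $\omega_2$ and a finite partial injection from $\omega_2$ to $\omega$, subject to \eqref{eq:link}.

The topos $\Fcal$ is non-degenerate, since it has supercompact objects. The empty set of markers is terminal in $\Acal$, and every morphism into it is in $\mathcal{T}$. So all representable sheaves are well-supported, and $\Fcal$ is two-valued. No non-degenerate topos maps to $\Ecal$, so Theorem \ref{thm:universal} excludes the stated morphisms into $\Fcal$. The weight of $\Fcal$ is at most $\aleph_2$, and it cannot be smaller by Theorem \ref{thm:deligne}(i).
\end{proof}

\end{document}
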